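# A short, self-contained proof of the USVT theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Chatterjee's error bound for Universal Singular Value Thresholding (USVT) from first principles. The proof covers every threshold constant $2+\eta$, all three sampling models, the known-variance refinement and the exponential remainder. The main difficulty is a bound on the norm of the noise with the sharp constant 2. We obtain it by recording which edges of a walk will be used again and applying the handshake lemma. No result from random matrix theory or concentration of measure is quoted.

## 1. The theorem

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $s_1\ge s_2\ge\cdots$ for singular values.

**The models.** Let $m\le n$. Let $X$ be a random $m\times n$ matrix with entries in $[-1,1]$ and mean $M$. We observe $X_{ij}$ when $\xi_{ij}=1$, where the $\xi_{ij}$ are Bernoulli$(p)$ variables independent of $X$, and $0<p\le1$. Put $Y_{ij}=\xi_{ij}X_{ij}$. Chatterjee [1] considers three models.

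- *Asymmetric:* all the $X_{ij}$ and $\xi_{ij}$ are independent.
- *Symmetric:* $m=n$, the variables on and above the diagonal are independent, and $X$ and $\xi$ are symmetric.
- *Skew-symmetric:* as in the symmetric model, except that $X-M$ is skew-symmetric instead of $X$ being symmetric.

Let $\hat p$ be the proportion of observed entries. In the last two models, only entries on and above the diagonal are counted.

Suppose that $\operatorname{Var}X_{ij}\le\sigma^2$ for a known $\sigma^2\le1$, and put
$$
g(t)=t\sigma^2+t(1-t)(1-\sigma^2)=t(1-t)+\sigma^2t^2,\qquad q=g(p),\qquad \hat q=g(\hat p).
$$
The choice $\sigma=1$ is always allowed. It gives $q=p$ and $\hat q=\hat p$, which is the basic form of USVT.

**The estimator.** Fix $\eta\in(0,1)$. Given the singular value decomposition $Y=\sum_i s_iu_iv_i^T$, put
$$
\tau=(2+\eta)\sqrt{n\hat q},\qquad H=\sum_{i:\,s_i\ge\tau}s_iu_iv_i^T .
$$
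The estimator $\hat M$ is $H/\hat p$ with its entries clipped to $[-1,1]$. If $\hat p=0$, set $\hat M=0$. Its mean squared error is $\operatorname{MSE}(\hat M)=\mathbb E\|\hat M-M\|_F^2/(mn)$.

**Theorem.** *Let $\delta=\eta/14$. In all three models,*
$$
\operatorname{MSE}(\hat M)\le
\min\left\{\frac{16}{\delta}\,\frac{\sqrt q\,\|M\|_*}{m\sqrt n\,p},\ \ \frac{4}{\delta^2}\,\frac{\|M\|_F^2}{mn},\ \ 4\right\}
+16\,m\,e^{-\delta^3nq/2}. \tag{1}
$$

This contains all of [1, Theorem 1.1]. Indeed, if $q\ge n^{-1+\varepsilon}$, then
$$
m\le n\le(nq)^{1/\varepsilon}\le C(\varepsilon,\eta)\,e^{\delta^3nq/4}.
$$
Since $\|M\|_F\le\|M\|_*$, inequality (1) gives
$$
\operatorname{MSE}(\hat M)\le C\min\left\{\frac{\sqrt q\,\|M\|_*}{m\sqrt n\,p},\ \frac{\|M\|_*^2}{mn},\ 1\right\}+C(\varepsilon,\eta)\,e^{-cnq},
$$
where $C$ and $c=\delta^3/4$ depend only on $\eta$. This is the known-variance assertion of that theorem. Its first assertion is the case $\sigma=1$, in which the first term is $\|M\|_*/(m\sqrt{np})$.

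## 2. Earlier proofs and what is new

The known proofs have a deterministic part, about thresholding, and a probabilistic part. The probabilistic part is the harder one. It must show that $\|Y-pM\|$ exceeds $2\sqrt{nq}$ by a fixed factor only with exponentially small probability. The entries may be sparse, differently distributed and asymmetric in law. A bound with any constant larger than 2 does not suffice.

**The original proof** [1] uses Vu's refinement [2] of the Füredi–Komlós enumeration of walks [3], followed by Talagrand's concentration inequality. Its deterministic lemma compares $H$ with a truncation of $pM$. The randomness of $\hat p$ leaves an extra error term, which a case analysis removes.

**Later analyses of thresholding**, such as those of Shah, Balakrishnan, Guntuboyina and Wainwright [4] and Xu [5], give finer deterministic bounds. They quote the estimate on the noise.

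**Later proofs of the noise estimate** include the following.

- Bandeira and van Handel [6] compare walks, shape by shape, with those of a Gaussian matrix, and then use Slepian's lemma and Gaussian concentration. For bounded entries this gives the constant 2 when the laws are symmetric, and $2\sqrt2$ in general.
- Latała, van Handel and Youssef [7, Theorem 4.8 and the discussion after it] obtain the constant 2 without symmetry. They use a moment comparison, a quoted sharp bound for a Bernoulli Wigner matrix, and Talagrand's inequality.
- Benaych-Georges, Bordenave and Knowles [8] count nonbacktracking walks and use an Ihara–Bass formula.
- Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [9] give a short operator proof of a bound with leading constant 2 for Gaussian matrices. For non-Gaussian matrices they appeal to universality theorems such as [10], and they announce an operator treatment as forthcoming work.

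**What is new here is the proof**, which makes two main simplifications.

1. Lemma 1 bounds moments of *every* order, with the constant 2, by computing row sums for two matrices. It involves no enumeration of walks and no comparison ensemble. Since it applies to moments of order $nq$, Markov's inequality replaces Talagrand's. One statement covers all three models.
2. We compare $H$ with $\hat pM$ rather than $pM$. The extra error term and the case analysis then disappear. Both nontrivial terms of the minimum in (1) follow from a single inequality between singular values (Lemma 2).

The proof uses only textbook linear algebra and the Cauchy–Schwarz and Markov inequalities.

**Borrowed ideas.** The trace method is classical [3], and it is standard there to distinguish the first, intermediate and last uses of an edge. Replacing a random matrix by a deterministic operator with creation and annihilation parts is the strategy of [9]. Related representations appear in Heidary [11] and in other work discussed in [9]. The matrix $A$ below is a finite, combinatorial version of a creation operator. We need it only to dominate the moments, so it need not depend on the laws of the entries. The ingredients of Lemma 2 are standard.

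## 3. Moments of the noise

**Lemma 1.** *Let $Z$ be a real random $n\times n$ matrix whose pairs $(Z_{ij},Z_{ji})$, $i\le j$, are independent. Suppose that*
$$
\mathbb EZ_{ij}=0,\qquad \mathbb EZ_{ij}^2\le q,\qquad |Z_{ij}|\le K\qquad\text{for all } i,j.
$$
*Then for every index $a$ and every integer $k\ge1$,*
$$
\mathbb E\big[(ZZ^T)^k\big]_{aa}\le\Big(2\sqrt{q(n+2k)}+K\sqrt{2k}\Big)^{2k}.
$$

The two entries within a pair may depend on each other in any way.

**Proof.** An *edge* is a set $ij=\{i,j\}\subseteq\{1,\dots,n\}$, with loops allowed. A *state* is a pair $(i,S)$, where $i$ is a vertex and $S$ is a set of at most $k$ edges. Define two matrices $A$ and $R$ with entries in $\{0,1\}$ and with rows and columns indexed by states. Their ones, written as row $\to$ column, are the following moves between states:
$$
\begin{aligned}
A:&\quad (i,S)\to(j,\,S\cup\{ij\}) &&\text{if } ij\notin S,\\
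R:&\quad (i,S)\to(j,\,S) &&\text{if } ij\in S.
\end{aligned}
$$
Put $T=\sqrt q\,(A+A^T)+KR$.

*Step 1: the moment is at most $\|T\|^{2k}$.* Expand
$$
\big[(ZZ^T)^k\big]_{aa}=\sum Z_{i_0i_1}Z_{i_2i_1}Z_{i_2i_3}\cdots Z_{i_{2k}i_{2k-1}},
$$
where the sum is over walks $a=i_0,i_1,\dots,i_{2k}=a$. Step $t$ of a walk uses the edge $e_t=i_{t-1}i_t$.

By independence, the expectation of each term factors over the distinct edges of the walk. An edge used once contributes zero. An edge used $r\ge2$ times contributes at most $qK^{r-2}$ in absolute value: apply Cauchy–Schwarz to two of its factors and bound the others by $K$.

Consider a walk that uses each of its edges at least twice. It has at most $k$ distinct edges. Let
$$
S_t=\{e_1,\dots,e_t\}\cap\{e_{t+1},\dots,e_{2k}\}
$$
be the set of edges that have been used and will be used again. Then $x_t=(i_t,S_t)$ is a state, and $x_0=x_{2k}=(a,\varnothing)$. There are three kinds of step.

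- At the first use of $e_t$, the edge enters the set, so $A(x_{t-1},x_t)=1$.
- At the last use of $e_t$, the edge leaves the set, so $A(x_t,x_{t-1})=1$.
- At any other use, $e_t\in S_{t-1}=S_t$, so $R(x_{t-1},x_t)=1$.

An edge used $r$ times therefore contributes $\sqrt q\cdot K^{r-2}\cdot\sqrt q$ to the product $\prod_tT(x_{t-1},x_t)$. So this product bounds the expectation of the walk's term. Different walks give different sequences of states, and $T$ has nonnegative entries. Hence
$$
\mathbb E\big[(ZZ^T)^k\big]_{aa}\le T^{2k}(x_0,x_0)\le\|T\|^{2k}.
$$

*Step 2: the norm of $T$.* Let $d_S(j)$ be the number of edges of $S$ that contain $j$. Each edge contains at most two vertices, so
$$
\sum_j d_S(j)\le2|S|\le2k .
$$

In both $A$ and $R$, column $(j,S)$ has sum $d_S(j)$. This is because a move into $(j,S)$ is determined by the edge it uses, which is an edge of $S$ containing $j$.

The sum of row $x$ of $AA^T$ is the total of the column sums of $A$ over the states that $A$ reaches from $x$. The same holds for $R$. From $x=(i,S)$, each matrix has at most one move to each vertex $j$. An $A$-move raises the degree of $j$ by one, and an $R$-move leaves it unchanged. Thus the sums of row $(i,S)$ in $AA^T$ and $RR^T$ are at most
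$$
\sum_j\big(1+d_S(j)\big)\le n+2k\qquad\text{and}\qquad\sum_jd_S(j)\le2k,
$$
respectively.

No eigenvalue of a nonnegative matrix exceeds its largest row sum. So $\|A\|^2\le n+2k$ and $\|R\|^2\le2k$, and the triangle inequality gives $\|T\|\le2\sqrt{q(n+2k)}+K\sqrt{2k}$. ∎

## 4. Thresholding

**Lemma 2.** *Let $\tau>0$ and $0<\delta<1$, and let $Y$ and $B$ be matrices with $\|Y-B\|\le(1-\delta)\tau$. Let $H$ be obtained from $Y$ by setting the singular values below $\tau$ to zero. Then*
$$
\|H-B\|_F^2\le\min\left\{\frac{4\tau}{\delta}\|B\|_*,\ \frac4{\delta^2}\|B\|_F^2\right\}.
$$

**Proof.** The formula $s_i(Y)=\max_{\dim V=i}\min_{x\in V,\,|x|=1}|Yx|$ shows that $s_i(B)\ge s_i(Y)-\|Y-B\|$. If $s_i(Y)\ge\tau$, the right side is at least $\delta s_i(Y)$. Therefore
$$
s_i(H)\le s_i(B)/\delta\qquad\text{for every } i.
$$
By the triangle inequality,
$$
\|H-B\|_F\le\tfrac2\delta\|B\|_F\qquad\text{and}\qquad\|H-B\|_*\le\tfrac2\delta\|B\|_* .
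$$
Also $\|H-B\|\le\|H-Y\|+\|Y-B\|\le2\tau$. It remains to use $\|H-B\|_F^2\le\|H-B\|\,\|H-B\|_*$. ∎

## 5. Proof of the theorem

The loss $\|\hat M-M\|_F^2/(mn)$ is always at most 4. In particular, (1) is trivial if $q=0$, so assume $q>0$. Note that $p(1-p)\le q\le p$ and that $|g'|\le1$ on $[0,1]$.

**The noise.** Let $Z=Y-pM$. Its entries have mean zero, are bounded by 2, and satisfy
$$
\mathbb EZ_{ij}^2=p(1-p)\,\mathbb EX_{ij}^2+p^2\operatorname{Var}X_{ij}\le q .
$$
Append $n-m$ zero rows to $Z$. In each of the three models, Lemma 1 then applies with $K=2$.

Take $k=\lfloor\delta^2nq\rfloor$. Then
$$
2\sqrt{q(n+2k)}+2\sqrt{2k}\le2\sqrt{nq}+6\sqrt k\le(2+6\delta)\sqrt{nq}.
$$
Since $\|Z\|^{2k}\le\sum_{a\le m}[(ZZ^T)^k]_{aa}$, Markov's inequality gives
$$
\mathbb P\Big(\|Z\|>(2+7\delta)\sqrt{nq}\Big)\le m\left(\frac{2+6\delta}{2+7\delta}\right)^{2k}\le m\,e^{-2\delta k/3}\le2m\,e^{-\delta^3nq/2}. \tag{2}
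$$
The first inequality is trivial if $k=0$, and the last uses $k\ge\delta^2nq-1$.

**The sampling rate.** In each model, $\hat p$ is the mean of $N\ge mn/2$ independent Bernoulli$(p)$ variables. Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $\mathbb Ee^{\lambda(\xi_{ij}-p)}\le e^{\lambda^2q}$ for $|\lambda|\le1$. Applying Markov's inequality to $e^{\lambda N(\hat p-p)}$ with $\lambda=\pm\delta/(2\sqrt m)$ gives
$$
\mathbb P\Big(|\hat p-p|>\frac{\delta q}{\sqrt m}\Big)\le2e^{-N\delta^2q/(4m)}\le2e^{-\delta^2nq/8}\le2e^{-\delta^3nq/2}. \tag{3}
$$

**Conclusion.** The events in (2) and (3) have total probability at most $4m\,e^{-\delta^3nq/2}$. They therefore contribute at most the last term of (1) to the mean squared error.

Suppose that neither event occurs. Then $|\hat q-q|\le|\hat p-p|\le\delta q\le\delta p$. Since $\|M\|\le\sqrt{mn}$,
$$
\|Y-\hat pM\|\le\|Z\|+|\hat p-p|\sqrt{mn}\le(2+8\delta)\sqrt{nq}.
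$$
On the other hand, since $\eta=14\delta<1$,
$$
(1-\delta)\tau\ge(1-\delta)^2(2+\eta)\sqrt{nq}\ge(2+\eta-6\delta)\sqrt{nq}=(2+8\delta)\sqrt{nq}.
$$
So Lemma 2 applies with $B=\hat pM$. Divide its conclusion by $\hat p^2$. Clipping cannot increase the error in any entry, so
$$
\|\hat M-M\|_F^2\le\|H/\hat p-M\|_F^2\le\min\left\{\frac4\delta\,\frac{\tau}{\hat p}\,\|M\|_*,\ \frac4{\delta^2}\|M\|_F^2\right\}.
$$
Finally, because $\delta<1/14$,
$$
\frac\tau{\hat p}\le\frac{3\sqrt{1+\delta}}{1-\delta}\,\frac{\sqrt{nq}}p\le\frac{4\sqrt{nq}}p .
$$
Dividing by $mn$ shows that the loss is at most the minimum in (1). This proves the theorem. ∎

## 6. Remarks

**The sampling condition.** The last term of (1) is at most $16e^{-\delta^3nq/4}$ as soon as $nq\ge4\delta^{-3}\log m$. This condition is weaker, for large $n$, than both $nq\ge n^{\varepsilon}$ and the variant with $(\log n)^{6+\varepsilon}$ mentioned in [1]. Logarithmic conditions are already known through [5, 7, 8]. Here one comes with no additional argument.

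**The skew-symmetric model.** In this model $Z_{ij}+Z_{ji}=(\xi_{ij}-p)(M_{ij}+M_{ji})$. For general $M$, the noise $Z$ is therefore not skew-symmetric, and its entries are not independent. This is why Lemma 1 allows arbitrary dependence within each pair.

## References

[1] S. Chatterjee, Matrix estimation by Universal Singular Value Thresholding, *Ann. Statist.* 43 (2015), 177–214. arXiv:1212.1247.

[2] V. H. Vu, Spectral norm of random matrices, *Combinatorica* 27 (2007), 721–736.

[3] Z. Füredi and J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981), 233–241.

[4] N. B. Shah, S. Balakrishnan, A. Guntuboyina and M. J. Wainwright, Stochastically transitive models for pairwise comparisons: statistical and computational issues, *IEEE Trans. Inform. Theory* 63 (2017), 934–959.

[5] J. Xu, Rates of convergence of spectral methods for graphon estimation, *Proc. ICML* (2018). arXiv:1709.03183.

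[6] A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016), 2479–2506. arXiv:1408.6185.

[7] R. Latała, R. van Handel and P. Youssef, The dimension-free structure of nonhomogeneous random matrices, *Invent. Math.* 214 (2018), 1031–1080. arXiv:1711.00807.

[8] F. Benaych-Georges, C. Bordenave and A. Knowles, Spectral radii of sparse random matrices, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020). arXiv:1704.02945.

[9] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, preprint (2026). arXiv:2610.01982.

[10] T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024), 1734–1838.

[11] Heidary, SparseStack is an optimal oblivious subspace embedding, preprint (2026), as cited in [9].
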